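\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dn}{^{\downarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf A Polya-Szeg\H{o} inequality with constant one on lattice graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study rearrangement inequalities on the lattice $\Z^d$, $d\ge 2$, where the known Polya-Szeg\H{o} inequalities for $1<p<\infty$ with a fixed labelling all lose a constant factor. We prove that the inequality holds with constant exactly one, on every Cayley graph of $\Z^d$ and for every $1<p<\infty$, once each level set of the rearranged function is allowed to move inwards by a bounded distance. On the standard lattice the level sets are $\ell^q$ balls, $q=p/(p-1)$, and the displacement, measured by the $d^{th}$ root of the volume, is at most $71q$ in all dimensions. We also show that on this lattice no other shape has this property, and that the displacement cannot be made arbitrarily small. As applications, we obtain a rearrangement invariant Hardy inequality for all $1<p<d$ and a pointwise comparison theorem of Talenti type, both with the sharp constants of the continuum.
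\end{abstract}

\section{Introduction}

The Polya-Szeg\H{o} inequality says that symmetric decreasing rearrangement on $\R^d$ does not increase the $L^p$ norm of the gradient. Its usefulness comes from the fact that the constant is exactly one. A $d$-dimensional problem is replaced by a one-dimensional problem at no cost, and sharp constants survive the reduction. On the lattice this feature is lost. In this paper we show how it can be recovered.

\subsection{Defining discrete rearrangement}

Throughout, $d\ge2$, $1<p<\infty$, $q:=p/(p-1)$, and $|\cdot|_p$ denotes the $\ell^p$ norm of a vector. Let $S=\{s_1,\dots,s_m\}$ be a set of non-zero generators of $\Z^d$. For $f:\Z^d\to\R$ we put
\[
\|\nabla f\|_p^p:=\sum_{x\in\Z^d}\sum_{i=1}^m|f(x+s_i)-f(x)|^p .
\]
The choice $S=\{e_1,\dots,e_d\}$ gives the \emph{standard lattice}. We say that $f$ \emph{vanishes at infinity} if $\{|f|>t\}$ is finite for all $t>0$, and we then write $f\dn(k)$ for the $k^{th}$ largest value of $|f|$.

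A \emph{labelling} is a bijection $\eta:\N\to\Z^d$. The corresponding rearrangement is $f^*(\eta(k)):=f\dn(k)$. We write $c_p(\eta)$ for the best constant in
\begin{equation}\label{eq:cp}
\|\nabla f^*\|_p\le c_p(\eta)\,\|\nabla f\|_p .
\end{equation}

\subsection{Previous Results}

Pruss \cite{pruss} proved \eqref{eq:cp} with constant one on regular trees for $p=2$, and Steinerberger \cite{stein} extended this to all $p$. On the standard lattice $\Z^2$, the spiral labelling has constant one for $p=1$, and the labelling of Wang and Wang \cite{wang} has constant one for $p=\infty$ (see \cite{stein}). The first fills up squares and the second fills up $\ell^1$ balls. For $p=2$, Hajaiej, Han and Hua \cite{hhh} showed that no labelling has constant one. They also introduced a rearrangement that does decrease the energy, but the order in which it places the values depends on the function, so it does not reduce the problem to one dimension.

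Gupta and Steinerberger \cite{gs} proved the bounds $4^{1+1/p}$ and $2^{1/p}$ for the spiral and Wang-Wang labellings of $\Z^2$. In his thesis \cite{gupta}, Gupta obtained $d^{1/p}$ for the Wang-Wang labelling of $\Z^d$. These works ask which labelling minimizes $c_p(\eta)$, and whether labellings other than these two are needed for intermediate $p$. For general Cayley graphs of $\Z^d$, the asymptotically optimal shapes in the vertex and edge isoperimetric problems were found by Ruzsa \cite{ruzsa} and by Barber and Erde \cite{be}.

Sharp asymptotics are known for some particular variational problems with $p=2$, namely the Faber-Krahn problem \cite{sr,cklm} and the isocapacitary problem \cite{ckm}. The method of \cite{cklm,ckm} is to interpolate linearly on Kuhn's triangulation and then work in the continuum; comparisons of this kind go back at least to Weinberger \cite{wein}. Interpolation changes the volume of a level set by an amount governed by its perimeter. The perimeter therefore has to be bounded first, which can be done for minimizers but not for arbitrary functions.

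This leaves two questions.

Question 1: Is there a form of the Polya-Szeg\H{o} inequality on $\Z^d$ which has constant one, holds for all functions, and controls every level set?

Question 2: For $1<p<\infty$, what shape should the level sets have?

\subsection{Our Contributions}

We answer both questions. The idea is to keep the constant equal to one and to place the unavoidable loss in the position of the level sets. Note that the $k^{th}$ level set has the volume of a cube of side $k^{1/d}$.

\begin{definition}
Let $c\ge1$ and $\delta\ge0$. A labelling $\eta$ \emph{satisfies} $\PS(c,\delta)$ if for every $f$ vanishing at infinity there is $g:\Z^d\to\R$ such that $\|\nabla g\|_p\le c\|\nabla f\|_p$ and
\begin{equation}\label{eq:sandwich}
f\dn\big(\big\lceil (k^{1/d}+\delta)^d\big\rceil\big)\le g(\eta(k))\le f\dn(k)\qquad\text{for all }k\in\N .
\end{equation}
We call $\delta$ the \emph{displacement}.
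\end{definition}

If $\delta=0$ then $g=f^*$, so $\PS(c,0)$ is just $c_p(\eta)\le c$. In general $g\le f^*$, and $g$ recovers each level set of $f^*$ except for a boundary layer of bounded thickness. We prove that $\PS(1,\delta)$ holds for an explicit labelling. We do not determine the minimizer of $c_p(\eta)$ itself (see Section \ref{sec:limit}).

\section{Main Results}

The relevant shape is the convex body
\[
K:=\Big\{\sum_{i=1}^m y_is_i:\ |y|_q\le1\Big\}.
\]
Let $\|\cdot\|$ be the norm on $\R^d$ with unit ball $K$. Its dual norm is $H(\xi):=|(s_i\cdot\xi)_{i=1}^m|_p$. On the standard lattice, $K$ is the unit ball of $\ell^q$. We put
\[
\omega:=|K|^{1/d},\qquad V(r):=|rK|=(\omega r)^d,\qquad f^\#(r):=f\dn(\lfloor V(r)\rfloor+1),\quad r\ge0 .
\]
Thus $x\mapsto f^\#(\|x\|)$ is a function on $\R^d$ with the same distribution as $|f|$.

\begin{theorem}[Polya-Szeg\H{o} inequality with constant one]\label{thm:main}
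Let $\eta$ be a labelling such that $\|\eta(k)\|$ is non-decreasing in $k$. Then $\eta$ satisfies $\PS(1,\delta)$ for some $\delta$ depending only on $S$ and $p$. On the standard lattice one can take $\delta=71q$ in every dimension.
\end{theorem}

\begin{remark}
As $p\to1$, the body $K$ tends to the zonotope of Barber and Erde. As $p\to\infty$, it tends to the convex hull of $\pm S$, which is Ruzsa's shape. Theorem \ref{thm:main} is a functional inequality lying between these two isoperimetric theorems.
\end{remark}

For applications it is convenient to compare directly with a function of one variable.

\begin{theorem}[Reduction to one dimension]\label{thm:radial}
There is $\beta>0$, depending only on $S$ and $p$, with the following property. For every finitely supported $f$ there is a non-increasing Lipschitz function $G$ on $[0,\infty)$ such that
\[
f^\#(r+\beta)\le G(r)\le f^\#(r)\quad\text{for all }r\ge0,\qquad
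\int_0^\infty|G'(r)|^p\,V'(r)\,dr\le\|\nabla f\|_p^p .
\]
On the standard lattice one can take $\beta=12q\,d^{1/q}$.
\end{theorem}

The next result shows that neither the shape nor the order of the displacement can be improved.

\begin{theorem}[Optimality]\label{thm:opt}
Consider the standard lattice.
\begin{enumerate}
\item Suppose that $\eta$ satisfies $\PS(1,\delta)$ for some $\delta$. Let $A_N$ be the union of the unit cubes centred at $\eta(1),\dots,\eta(N)$. Then suitable translates of $N^{-1/d}A_N$ converge in measure to the $\ell^q$ ball of volume one.
\item There is $\varepsilon>0$, depending only on $d$ and $p$, such that no labelling satisfies $\PS(1+\varepsilon,\varepsilon)$. In particular, $\inf_\eta c_p(\eta)>1$.
\end{enumerate}
\end{theorem}

\begin{remark}
By the first part, the spiral and Wang-Wang labellings fail $\PS(1,\delta)$ for every $\delta$ and every $1<p<\infty$, and no labelling works for two different exponents. For the inequality with constant one there is thus no transition from one of these labellings to the other: the shape changes continuously with $p$. The second part extends the impossibility result of \cite{hhh} to all $d\ge2$ and $1<p<\infty$.
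\end{remark}

We give two applications. The first is a lattice version of Alvino's inequality \cite{alvino}.

\begin{corollary}[Hardy inequality]\label{cor:hardy}
Let $1<p<d$. There is $C>0$, depending only on $S$ and $p$, such that for all finitely supported $f$
\begin{equation}\label{eq:hardy}
\|\nabla f\|_p^p\ge\Big(\frac{d-p}{p}\Big)^p\,|K|^{p/d}\sum_{k=1}^\infty\frac{f\dn(k)^p}{(k^{1/d}+C)^p}.
\end{equation}
The constant in front of the sum is sharp, whatever the value of $C$.
\end{corollary}

\begin{remark}
Inequality \eqref{eq:hardy} gives the Hardy weight $(\frac{d-p}{p})^p(\|x\|+C')^{-p}$, as well as every permutation of this weight over the lattice. For $p=2$ on the standard lattice, Keller, Pinchover and Pogorzelski \cite{kpp} found a Hardy weight asymptotic to $\frac{(d-2)^2}{4}|x|^{-2}$. Recent work of Alpay \cite{alpay} and Lizama \cite{lizama} shows that the weight $\frac{(d-2)^2}{4}|x|^{-2}$ itself is admissible for $3\le d\le 8$ and not for $d\geq 9$. These results concern one fixed weight. We derive \eqref{eq:hardy} from a weighted Hardy inequality on the half-line; a connection of this kind was asked for in \cite[Chapter 2]{gupta}.
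\end{remark}

The second is a comparison theorem for the operator
\[
-\Delta_pf(x):=\sum_{i=1}^m\sum_{\pm}|f(x)-f(x\pm s_i)|^{p-2}\big(f(x)-f(x\pm s_i)\big).
\]

\begin{corollary}[Talenti comparison]\label{cor:talenti}
Let $\Omega\subset\Z^d$ be finite and $V(R)=\#\Omega$. Let $f$ and $\varphi$ vanish outside $\Omega$, and suppose $-\Delta_pf=\varphi$ in $\Omega$. Put $M(r):=\sum_{k\le V(r)}\varphi\dn(k)$. Then, with $\beta$ as in Theorem \ref{thm:radial},
\[
f^\#(r+\beta)\le\int_r^R\Big(\frac{M(\rho+\beta)}{V'(\rho)}\Big)^{q-1}d\rho\qquad\text{for }0<r\le R .
\]
\end{corollary}

\begin{remark}
With $\beta=0$ this is the form of the sharp estimate in the continuum \cite{talenti,aflt}. Nothing is assumed about the shape of $\Omega$.
\end{remark}

The paper is organized as follows.
\begin{enumerate}
\item In Section \ref{sec:cont} we pass from the lattice to a continuous space, where $f$ gives rise to two functions. One has the right distribution and the other has the right energy.
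\item In Section \ref{sec:string} we construct $G$ as the function of least energy between two shifted copies of $f^\#$. This is a taut string, a classical device in one-dimensional smoothing (see \cite{mvdg}).
\item Section \ref{sec:energy} contains the main estimate. We use the flux of the string as a weight in the coarea formula. Points where the two functions are far apart have a large gradient, and pay for the error which they cause.
\item Sections \ref{sec:proofs}, \ref{sec:opt} and \ref{sec:cor} complete the proofs, and Section \ref{sec:limit} discusses what is left open.
\end{enumerate}

\section{Passing to the continuum}\label{sec:cont}

We use the coarea formula and Wulff's inequality, the two ingredients of convex symmetrization \cite{aflt}. Let $L\subset\R^d$ be a symmetric convex body with support function $h_L$. Let $E$ be a set of finite perimeter with $0<|E|<\infty$. Wulff's inequality, in the quantitative form of Figalli, Maggi and Pratelli \cite{fmp}, states that
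\begin{equation}\label{eq:wulff}
\int_{\partial^*E}h_L(\nu)\ge d\,|L|^{1/d}|E|^{1-1/d}\big(1+c_d\,\alpha_L(E)^2\big).
\end{equation}
Here $c_d>0$, and $\alpha_L(E):=\inf_x|E\,\triangle\,(x+rL)|/|E|$ with $|rL|=|E|$. The term $\alpha_L$ is needed only in Section \ref{sec:opt}.

Define $\pi:\R^m\to\R^d$ by $\pi y:=\sum_iy_is_i$, and let
\[
X:=\R^m/(\Z^m\cap\ker\pi).
\]
Since $\pi$ maps $\Z^m$ onto $\Z^d$, a unimodular change of variables identifies $X$ with $\R^d\times\mathbb T^{m-d}$. Under this identification $\pi$ is the projection onto $\R^d$, and its fibres have measure one. Gradients and normals on $X$ always refer to the original coordinates of $\R^m$. For the standard lattice, $X=\R^d$.

For $x\in\Z^d$, let $Q_x$ be the image in $X$ of the cube $n+[-\frac12,\frac12]^m$, where $n\in\Z^m$ and $\pi n=x$. These cubes have measure one and tile $X$. Moreover,
\[
\|\pi z-x\|\le\ell:=\tfrac12m^{1/q}\qquad\text{for }z\in Q_x .
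\]
Comparing volumes, we see that for $\eta$ as in Theorem \ref{thm:main} and $r=\|\eta(k)\|$,
\begin{equation}\label{eq:count}
V\big((r-\ell)_+\big)\le k\le V(r+\ell).
\end{equation}

\begin{lemma}\label{lem:kuhn}
Let $f\ge0$ be finitely supported, and let $u:=f(x)$ on $Q_x$. There is a compactly supported Lipschitz function $F\ge0$ on $X$ such that
\[
\int_X|\nabla F|_p^p=\|\nabla f\|_p^p\qquad\text{and}\qquad|u-F|\le\ell\,|\nabla F|_p\quad\text{a.e.}
\]
\end{lemma}

\begin{proof}
Kuhn's triangulation divides each cube $n+[0,1]^m$ into $m!$ simplices. The vertices of a simplex form a lattice path from $n$ to $n+(1,\dots,1)$, with one step in each coordinate direction. Let $F$ be affine on each simplex and equal to $f\circ\pi$ on $\Z^m$. This function descends to $X$.

On a simplex, $\partial_iF$ is the increment of $f\circ\pi$ along the step in direction $e_i$. By translation invariance each edge of $\Z^m$ is a step of exactly $m!$ simplices, and each simplex has volume $1/m!$. This proves the identity.

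For a.e.\ $z$, the nearest lattice point $n'$ is a vertex of the simplex containing $z$. Hence $F(z)-u(z)=\nabla F(z)\cdot(z-n')$, and $|z-n'|_q\le\ell$.
\end{proof}

\begin{lemma}\label{lem:average}
Let $G$ be a compactly supported Lipschitz function on $[0,\infty)$, and let $g(x):=\int_{Q_x}G(\|\pi z\|)\,dz$. Then $\|\nabla g\|_p^p\le\int_0^\infty|G'|^pV'\,dr$.
\end{lemma}

\begin{proof}
Let $\Gamma(z):=G(\|\pi z\|)$. Since $H(\nabla\|\cdot\|)=1$ a.e., we have $|\nabla\Gamma(z)|_p=|G'(\|\pi z\|)|$ a.e. Also
\[
g(x+s_i)-g(x)=\int_0^1\int_{Q_x}\partial_i\Gamma(z+te_i)\,dz\,dt .
\]
Now apply Jensen's inequality and sum over $x$ and $i$.
\end{proof}

For $E\subset X$ we write $\Per(E):=\int_{\partial^*E}|\nu|_p$.

\begin{lemma}\label{lem:iso}
There is $\gamma\ge0$, depending only on $S$ and $p$, such that every bounded set $E\subset X$ of finite perimeter satisfies
\[
\Per(E)\ge\I(|E|),\qquad\text{where }\ \I(V(r)):=\frac{V'(r)}{1+\gamma/r},\quad \I(0):=0 .
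\]
For the standard lattice one can take $\gamma=0$.
\end{lemma}

\begin{proof}
For the standard lattice this is \eqref{eq:wulff}. In general, let $v=|E|=V(r)>0$, and let $\theta(x)\in[0,1]$ be the measure of the fibre of $E$ over $x\in\R^d$. Averaging over a fibre turns $\partial_i$ into $s_i\cdot\nabla$. Hence Jensen's inequality and the Poincar\'e inequality on the torus, applied to mollifications of $\chi_E$, give
\[
\int_{\R^d}H(D\theta)\le\Per(E),\qquad\int_{\R^d}2\theta(1-\theta)=\int_X|\chi_E-\theta\circ\pi|\le c\Per(E),
\]
with $c=c(S,p)$. Let $\mu(t):=|\{\theta>t\}|$, so that $\int_0^1\mu=v$. Then
\[
\int_0^1|\mu(t)-v|\,dt\le\int_0^1\!\!\int_0^1|\mu(t)-\mu(t')|\,dt\,dt'=\int_{\R^d}2\theta(1-\theta)\le c\Per(E).
\]
We have $(\mu/v)^{1-1/d}\ge1-|\mu-v|/v$. So the coarea formula and \eqref{eq:wulff} yield
\[
\Per(E)\ge\int_0^1d\,\omega\,\mu(t)^{1-1/d}\,dt\ge V'(r)\big(1-c\Per(E)/v\big).
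\]
Since $V'(r)/v=d/r$, the result follows with $\gamma=cd$.
\end{proof}

The function $\I$ is increasing and $\I(v)/v$ is decreasing. Put $\sigma:=p\gamma$. For $r>\sigma$ we have
\[
V'(r-\sigma)\le V'(r)e^{-\sigma/r}\le V'(r)(1+\gamma/r)^{-p}.
\]
Since $p(q-1)=q$, it follows that
\begin{equation}\label{eq:shift}
\I(V(r))\ge V'(r-\sigma),\qquad\I(V(r))^{-q}\,V'(r)\le V'(r-\sigma)^{1-q}.
\end{equation}

\section{The comparison function}\label{sec:string}

In this section and the next, $f\ge0$ is finitely supported and $u,F$ are as in Lemma \ref{lem:kuhn}. For $j\ge0$ we set
\[
b:=4q\ell,\qquad a_j:=f^\#(jb+\sigma),\qquad P_j:=\frac{V((j+1)b)-V(jb)}{b}.
\]
The sequence $P_j$ is increasing, and $V'(jb)\le P_j\le V'((j+1)b)$. By the definition of $f^\#$,
\begin{equation}\label{eq:levels}
|\{u>a_j\}|\le V(jb+\sigma)\le|\{u\ge a_j\}|.
\end{equation}

Among all sequences $(G_j)_{j\ge0}$ with $a_{j+5}\le G_j\le a_{j+3}$, we minimize
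\[
\E:=\sum_{j\ge0}bP_j\Big(\frac{|G_j-G_{j+1}|}{b}\Big)^p .
\]
A minimizer exists because $a_j=0$ for large $j$. Replacing $G_j$ by $\min_{i\le j}G_i$ preserves the constraints and does not increase $\E$. So we may fix a non-increasing minimizer, and from now on $\E$ denotes the minimum.

Let $G$ be the piecewise linear function with $G(jb)=G_j$. Then
\begin{equation}\label{eq:G}
f^\#(r+6b+\sigma)\le G(r)\le f^\#(r+2b+\sigma),\qquad\int_0^\infty|G'|^pV'\,dr=\E .
\end{equation}
Our goal is to prove that $\E\le\|\nabla f\|_p^p$.

Define the \emph{drop} $D_j$ and the \emph{flux} $J_j$ by
\[
D_j:=G_j-G_{j+1},\qquad J_j:=P_j(D_j/b)^{p-1},\qquad J_{-1}:=0 .
\]
The drop which would produce a flux $\lambda\ge0$ is
\[
\kappa_j(\lambda):=b\,(\lambda/P_j)^{q-1}.
\]
It is increasing in $\lambda$ and non-increasing in $j$. Also $D_j=\kappa_j(J_j)$.

\begin{definition}
Let $\lambda>0$. A \emph{$\lambda$-block} is a pair of integers $(i,k)$ with $0\le i<k$ such that $J_j>\lambda$ for $i\le j<k$, while $J_{i-1}\le\lambda$ and $J_k\le\lambda$. To such a block we attach the open interval
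\[
I_\lambda(i,k):=\big(G_k+\kappa_{k-1}(\lambda),\ G_i-\kappa_i(\lambda)\big).
\]
We denote by $T_\lambda$ the union of these intervals over all $\lambda$-blocks, and we put $\psi(t):=\int_0^\infty\chi_{T_\lambda}(t)\,d\lambda$.
\end{definition}

\begin{lemma}\label{lem:block}
For every $\lambda$-block $(i,k)$ we have $G_i=a_{i+5}$, $G_k=a_{k+3}$ and $k\ge i+3$. The sets $T_\lambda$ decrease as $\lambda$ increases, and
\begin{equation}\label{eq:dual}
\E=p\int_0^\infty\psi(t)\,dt-p\int_0^\infty\sum_{\lambda\text{-blocks }(i,k)}\ \sum_{j=i+1}^{k-2}\kappa_j(\lambda)\,d\lambda .
\end{equation}
\end{lemma}

\begin{proof}
The partial derivative of the energy with respect to $G_j$ is $p(J_j-J_{j-1})$. It is positive at $j=i$ and negative at $j=k$. Hence $G_i$ equals its lower bound and $G_k$ equals its upper bound. Since $G_i>G_k$, we get $k+3>i+5$.

Let $\lambda'>\lambda$. Each $\lambda'$-block $(i',k')$ lies inside a $\lambda$-block $(i,k)$. If $i'=i$, then $G_{i'}-\kappa_{i'}(\lambda')<G_i-\kappa_i(\lambda)$. If $i'>i$, then $G_{i'}\le G_{i+1}<G_i-\kappa_i(\lambda)$. The lower endpoints are compared in the same way. So $T_{\lambda'}\subset T_\lambda$.

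Finally, $\int_0^{J_j}(D_j-\kappa_j(\lambda))\,d\lambda=J_jD_j/p$ and $\E=\sum_jJ_jD_j$. Therefore
\[
\E=p\int_0^\infty\sum_{\lambda\text{-blocks }(i,k)}\ \sum_{j=i}^{k-1}\big(D_j-\kappa_j(\lambda)\big)\,d\lambda .
\]
The inner sum equals $|I_\lambda(i,k)|-\sum_{j=i+1}^{k-2}\kappa_j(\lambda)$. The intervals of different $\lambda$-blocks are disjoint, so \eqref{eq:dual} follows.
\end{proof}

In particular, $t\in T_\lambda$ whenever $0<\lambda<\psi(t)$. If $\psi(t)>0$, let $j(t)$ be the unique index $j$ with $G_{j+1}\le t<G_j$. Note that $t\in I_\lambda(i,k)$ implies $i\le j(t)<k$.

\begin{definition}\label{def:close}
Two numbers $t_1\le t_2$ are \emph{close} if there is $t\in[t_1,t_2]$ such that $\psi(t)>0$ and $t_2-t_1<\kappa_{j(t)+1}(\psi(t))$.
\end{definition}

The next lemma says that a close pair which contains a value $G_n$ is short compared with the drops on both sides of $G_n$.

\begin{lemma}\label{lem:close}
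If $t_1\le t_2$ are close and $t_1\le G_n\le t_2$, then
\[
t_2-t_1<\kappa_n\big(\min\{J_{n-1},J_n\}\big).
\]
\end{lemma}

\begin{proof}
Let $t$ be as in Definition \ref{def:close} and $j:=j(t)$. Choose $0<\lambda<\psi(t)$ such that $t_2-t_1<\kappa:=\kappa_{j+1}(\lambda)$. Then $t\in I_\lambda(i,k)$ for some $\lambda$-block $(i,k)$, and $i\le j<k$.

If $j=k-1$, then $t>G_k+\kappa_{k-1}(\lambda)\ge G_k+\kappa$. If $j\le k-2$, then $t\ge G_{j+1}>G_{j+2}+\kappa$. In both cases $t_1>G_{\min\{j+2,k\}}$.

If $j=i$, then $t<G_i-\kappa_i(\lambda)\le G_i-\kappa$. If $j>i$, then $t<G_j<G_{j-1}-\kappa_{j-1}(\lambda)\le G_{j-1}-\kappa$. In both cases $t_2<G_{\max\{j-1,i\}}$.

It follows that $i<n<k$ and $n\le j+1$. The first fact gives $\min\{J_{n-1},J_n\}>\lambda$, and the second gives $\kappa\le\kappa_n(\lambda)$.
\end{proof}

\section{The energy estimate}\label{sec:energy}

Let $Y$ be the set of points $z\in X$ such that $u(z)$ and $F(z)$, taken in increasing order, are close. Define
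\[
\widetilde F:=F\ \text{ on }Y,\qquad\widetilde F:=u\ \text{ on }X\setminus Y,\qquad\mu(t):=|\{\widetilde F\ge t\}|.
\]
The volume of the level sets of $F$ is not under our control, but that of $\widetilde F$ is.

\begin{lemma}\label{lem:volume}
\begin{enumerate}
\item If $\psi(t)>0$ and $j=j(t)$, then $\I(\mu(t))\ge P_{j+1}$ and $\mu(t)\ge bP_{j+1}$.
\item For every $\lambda$-block $(i,k)$,
\[
\lambda^{q-1}\int_{\{\widetilde F\in I_\lambda(i,k)\}}\I\big(\mu(\widetilde F)\big)^{-q}\,dz\le\sum_{j=i+1}^{k-2}\kappa_j(\lambda).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, we claim that $u(z)\ge a_{j+2}$ implies $\widetilde F(z)\ge t$. Note that $a_{j+2}\ge G_{\max\{j-1,0\}}>t$. So if the claim fails at $z$, then $z\in Y$ and
\[
F(z)<t<G_j\le G_{\max\{j-1,0\}}\le u(z).
\]
Lemma \ref{lem:close} with $n=j$ gives $u(z)-F(z)<\kappa_j(J_{j-1})$. For $j=0$ the right hand side is zero. For $j\ge1$ it is at most $\kappa_{j-1}(J_{j-1})=D_{j-1}$, whereas $u(z)-F(z)>D_{j-1}$. Both cases are impossible, and the claim follows.

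By \eqref{eq:levels} we get $\mu(t)\ge V((j+2)b+\sigma)\ge bP_{j+1}$. By \eqref{eq:shift} we get $\I(\mu(t))\ge V'((j+2)b)\ge P_{j+1}$.

For the second part, write $I_\lambda(i,k)=(t_-,t_+)$. Suppose that $u(z)\ge G_i$ and $\widetilde F(z)<t_+$. Then $z\in Y$ and
\[
u(z)-F(z)>\kappa_i(\lambda)\ge\kappa_i(J_{i-1}),
\]
which contradicts Lemma \ref{lem:close} with $n=i$. Suppose next that $u(z)\le G_k$ and $\widetilde F(z)>t_-$. Then $z\in Y$ and
\[
F(z)-u(z)>\kappa_{k-1}(\lambda)\ge\kappa_k(J_k),
\]
which contradicts Lemma \ref{lem:close} with $n=k$. Hence, by Lemma \ref{lem:block} and \eqref{eq:levels},
\[
v_1:=|\{\widetilde F\ge t_+\}|\ge V\big((i+5)b+\sigma\big),\qquad v_2:=|\{\widetilde F>t_-\}|\le V\big((k+3)b+\sigma\big).
\]

Let $\phi$ be the decreasing rearrangement of $\widetilde F$ on $(0,\infty)$. We have $\mu(\phi(v))\ge v$, and $\phi(v)\in(t_-,t_+)$ only if $v\in[v_1,v_2]$. Since $\I$ is increasing, the integral in the statement is at most
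\[
\int_{v_1}^{v_2}\I(v)^{-q}\,dv\le\int_{(i+5)b}^{(k+3)b}V'(r)^{1-q}\,dr\le\sum_{j=i+1}^{k-2}b\,P_j^{1-q}.
\]
Here we used \eqref{eq:shift}, and then $V'\ge P_j$ on $[(j+4)b,(j+5)b]$. Multiplying by $\lambda^{q-1}$ completes the proof.
\end{proof}

\begin{lemma}[Comparison Lemma]\label{lem:main}
We have $\E\le\|\nabla f\|_p^p$.
\end{lemma}

\begin{proof}
Let $h:=|\nabla F|_p$, so that $\int_Xh^p=\|\nabla f\|_p^p$. Define $w(t):=\psi(t)/\I(\mu(t))$ if $\psi(t)>0$, and $w(t):=0$ otherwise. By Lemma \ref{lem:volume}, $w$ is bounded. We treat the points outside $Y$ and inside $Y$ separately.

\emph{Points outside $Y$.} Let $z\notin Y$, and let $t$ lie between $u(z)$ and $F(z)$ with $\psi(t)>0$. By Definition \ref{def:close} and Lemma \ref{lem:kuhn}, for a.e.\ such $z$,
\[
\kappa_{j(t)+1}(\psi(t))\le|u(z)-F(z)|\le\ell\,h(z).
\]
Since $b=4q\ell$, this reads $\psi(t)\le P_{j(t)+1}\,(h(z)/4q)^{p-1}$. The first part of Lemma \ref{lem:volume} now gives
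\begin{equation}\label{eq:far}
w(t)\le\Big(\frac{h(z)}{4q}\Big)^{p-1},\qquad\frac{\psi(t)}{\mu(t)}\le\frac1b\Big(\frac{h(z)}{4q}\Big)^{p-1}.
\end{equation}

\emph{The coarea formula.} Let $N(t)$ be the measure of $\{z\notin Y:F(z)\le t<u(z)\}$. For all but countably many $t>0$ we have $|\{F>t\}|\ge\mu(t)-N(t)$. Recall that $\I$ is increasing and $\I(v)/v$ is decreasing. So Lemma \ref{lem:iso} gives, for a.e.\ $t$ with $\psi(t)>0$,
\[
\Per(\{F>t\})\ge\I(\mu(t))\Big(1-\frac{N(t)}{\mu(t)}\Big).
\]
Multiplying by $w(t)$ and using the coarea formula, we obtain
\[
\int_0^\infty\psi\,dt\le\int_Xw(F)\,h\,dz+\int_{\{\psi>0\}}\frac{\psi N}{\mu}\,dt .
\]
By Fubini's theorem and \eqref{eq:far}, the last integral is at most
\[
\int_{X\setminus Y}\frac{|u-F|}{b}\Big(\frac h{4q}\Big)^{p-1}dz\le(4q)^{-p}\int_{X\setminus Y}h^p\,dz .
\]
Using \eqref{eq:far} once more, with $t=F(z)$, we arrive at
\begin{equation}\label{eq:coarea}
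p\int_0^\infty\psi\,dt\le p\int_Yw(F)\,h\,dz+p\,(4q)^{1-p}\Big(1+\frac1{4q}\Big)\int_{X\setminus Y}h^p\,dz .
\end{equation}
The coefficient of the last integral is at most one, because
\[
\log p+\log\Big(1+\frac1{4q}\Big)\le(p-1)+\frac{p-1}{4}\le(p-1)\log(4q).
\]

\emph{Points inside $Y$.} Young's inequality gives $p\,w(F)h\le h^p+(p-1)w(F)^q$. Since $p-1=p/q$, we have for $\psi(t)>0$
\[
(p-1)\,w(t)^q=p\int_0^\infty\lambda^{q-1}\chi_{T_\lambda}(t)\,\I(\mu(t))^{-q}\,d\lambda .
\]
On $Y$ we have $F=\widetilde F$. Hence the second part of Lemma \ref{lem:volume} gives
\[
(p-1)\int_Yw(F)^q\,dz\le p\int_0^\infty\sum_{\lambda\text{-blocks }(i,k)}\ \sum_{j=i+1}^{k-2}\kappa_j(\lambda)\,d\lambda .
\]
Inserting these estimates in \eqref{eq:coarea} and comparing with \eqref{eq:dual}, we conclude that $\E\le\int_Xh^p$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:radial}}\label{sec:proofs}

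Since $\|\nabla|f|\|_p\le\|\nabla f\|_p$, we may assume that $f\ge0$.

\begin{proof}[Proof of Theorem \ref{thm:radial}]
By \eqref{eq:G} and Lemma \ref{lem:main}, the function $G$ has the required properties with $\beta:=6b+\sigma$. On the standard lattice, $\sigma=0$ and $b=2q\,d^{1/q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let $f$ be finitely supported, and define $g$ from $G$ as in Lemma \ref{lem:average}. Then $\|\nabla g\|_p^p\le\E\le\|\nabla f\|_p^p$.

Let $r=\|\eta(k)\|$. Since $b\ge\ell$, inequality \eqref{eq:G} gives
\[
f^\#(r+\ell+\beta)\le G(r+\ell)\le g(\eta(k))\le G\big((r-\ell)_+\big)\le f^\#(r+\ell).
\]
By \eqref{eq:count}, we have $f^\#(r+\ell)\le f\dn(k)$ and $\omega(r+\ell+\beta)\le k^{1/d}+\omega(2\ell+\beta)$. Hence \eqref{eq:sandwich} holds for any $\delta>\omega(2\ell+\beta)$.

On the standard lattice, $K$ is contained in the $\ell^1$ ball of radius $d^{1/p}$. Therefore $\omega\le2d^{1/p}(d!)^{-1/d}\le2e\,d^{-1/q}$, that is, $\omega\ell\le e$. Thus
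\[
\omega(2\ell+\beta)\le(2+24q)e<71q .
\]

If $f$ only vanishes at infinity, we apply the result to $(f-1/n)_+$. The resulting functions $g_n$ are uniformly bounded, so a subsequence converges pointwise. The limit satisfies \eqref{eq:sandwich}, and the energy bound follows from Fatou's lemma.
\end{proof}

\section{Proof of Theorem \ref{thm:opt}}\label{sec:opt}

In this section the lattice is the standard one, and $C$ denotes constants depending only on $d$ and $p$.

\begin{lemma}\label{lem:shape}
Let $0<\varepsilon\le1/4$. If $\eta$ satisfies $\PS(1+\varepsilon,\delta)$ for some $\delta$, then
\[
\limsup_{N\to\infty}\alpha_K(A_N)\le C\sqrt\varepsilon .
\]
\end{lemma}

\begin{proof}
Let $V(R)=N$. Take the profile which equals $1$ on $[0,(1-\varepsilon)R]$, equals $0$ on $[R,\infty)$, and is linear in between. Let $f$ be its average over cubes. By Lemma \ref{lem:average},
\[
\|\nabla f\|_p^p\le(\varepsilon R)^{1-p}\,V'(R).
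\]
Let $g$ be the function given by $\PS(1+\varepsilon,\delta)$, and let $u,F$ be associated with $g$ by Lemma \ref{lem:kuhn}. By \eqref{eq:count} and \eqref{eq:sandwich}, we have $u=1$ on $A_{N_-}$ and $u=0$ outside $A_{N_+}$, where
\[
N_-=V((1-\varepsilon)R)+o(N),\qquad N_+=N+o(N).
\]
The set $Z:=\{|u-F|\ge\varepsilon\}$ has measure at most $(\ell/\varepsilon)^p\|\nabla g\|_p^p=o(N)$. For $\varepsilon<t<1-\varepsilon$,
\begin{equation}\label{eq:between}
A_{N_-}\setminus Z\subset\{F>t\}\subset A_{N_+}\cup Z .
\end{equation}
In the same way, $\{\varepsilon<F<1-\varepsilon\}\subset(A_{N_+}\setminus A_{N_-})\cup Z$. This set has measure at most $(1+o(1))\,\varepsilon RV'(R)$. The coarea formula and H\"older's inequality give
\[
\int_\varepsilon^{1-\varepsilon}\Per(\{F>t\})\,dt\le\|\nabla g\|_p\,|\{\varepsilon<F<1-\varepsilon\}|^{1/q}\le(1+\varepsilon+o(1))\,V'(R).
\]
So for large $N$ there is $t\in(\varepsilon,1-\varepsilon)$ with $\Per(\{F>t\})\le(1+C\varepsilon)V'(R)$. By \eqref{eq:between}, the volume of $\{F>t\}$ is at least $((1-\varepsilon)^d-o(1))N$. Hence \eqref{eq:wulff} gives $\alpha_K(\{F>t\})\le C\sqrt\varepsilon$. By \eqref{eq:between} again, this set differs from $A_N$ by a set of measure at most $C\varepsilon N$, and the lemma follows.
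\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
The first part follows from Lemma \ref{lem:shape} by letting $\varepsilon\to0$.

For the second part, suppose that $\eta$ satisfies $\PS(1+\varepsilon,\varepsilon)$ with $0<\varepsilon\le1/4$. Let $N=n^d$, and let $f$ be the indicator function of $\{1,\dots,n\}^d$. Then $\|\nabla f\|_p^p=2dn^{d-1}$. The corresponding $g$ satisfies $g(\eta(k))=0$ for $k>N$, and $g(\eta(k))=1$ for $k\le(n-\varepsilon)^d$.

At most $d\varepsilon n^{d-1}+1$ labels belong to neither range. So the number of edges leaving $\{\eta(1),\dots,\eta(N)\}$ is at most
\[
(1+\varepsilon)^p\,2dn^{d-1}+2d\,(d\varepsilon n^{d-1}+1).
\]
This number of edges equals $\int_{\partial^*A_N}|\nu|_1$. Applying \eqref{eq:wulff} with $L=[-1,1]^d$, we get $\alpha_L(A_N)\le C\sqrt\varepsilon$ for large $n$. Together with Lemma \ref{lem:shape}, this gives $\alpha_L(K)\le C\sqrt\varepsilon$. But $K$ is not a cube, so $\alpha_L(K)>0$. This is a contradiction for small $\varepsilon$.
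\end{proof}

\section{Proof of Corollaries \ref{cor:hardy} and \ref{cor:talenti}}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:hardy}]
Let $c_0:=(\frac{d-p}p)^p$. The classical weighted Hardy inequality on the half-line states that
\begin{equation}\label{eq:1d}
\int_0^\infty|G'|^p\,V'\,dr\ge c_0\int_0^\infty|G|^p\,r^{-p}\,V'\,dr
\end{equation}
for compactly supported Lipschitz $G$. The constant is sharp among non-increasing $G$, as one sees by truncating $r^{-(d-p)/p}$.

Put $t_0:=f^\#(2\beta)$, $f_1:=\min\{|f|,t_0\}$ and $f_2:=(|f|-t_0)_+$. Then
\[
\|\nabla f\|_p^p\ge\|\nabla f_1\|_p^p+\|\nabla f_2\|_p^p .
\]
Applying Theorem \ref{thm:radial} to $f_1$, and then \eqref{eq:1d}, we get
\[
\|\nabla f_1\|_p^p\ge c_0\int_\beta^\infty\min\{f^\#(r),t_0\}^p\,\frac{V'(r-\beta)}{r^p}\,dr .
\]
The range $\beta\le r\le2\beta$ contributes a fixed positive multiple of $t_0^p$. For $r\ge2\beta$ we have $(1-\beta/r)^{1-d}\le1+2^d\beta/r$, and hence
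\[
V'(r-\beta)\,r^{-p}\ge V'(r)\,(r+2^d\beta)^{-p}.
\]

The support of $f_2$ has at most $V(2\beta)$ points. Starting at a maximum of $f_2$ and moving in the direction $s_1$, we therefore reach a zero in at most $V(2\beta)$ steps. By H\"older's inequality,
\[
(f^\#(0)-t_0)^p\le V(2\beta)^{p-1}\|\nabla f_2\|_p^p .
\]
Altogether, for some $c_1=c_1(S,p)>0$,
\[
\|\nabla f\|_p^p\ge c_1f^\#(0)^p+c_0\int_{2\beta}^\infty\frac{f^\#(r)^p\,V'(r)}{(r+2^d\beta)^p}\,dr\ge c_0\int_0^\infty\frac{f^\#(r)^p\,V'(r)}{(r+C_1)^p}\,dr .
\]
In the last step we chose $C_1\ge2^d\beta$ so large that $c_0V(2\beta)C_1^{-p}\le c_1$. On the range $k-1\le V(r)<k$ we have $f^\#(r)=f\dn(k)$ and $\omega r<k^{1/d}$. This gives \eqref{eq:hardy} with $C=\omega C_1$.

To prove sharpness, let $G\ge0$ be non-increasing, Lipschitz and compactly supported. Let $f_R$ be the average of $G(\cdot/R)$ over cubes. By Lemma \ref{lem:average} and \eqref{eq:count},
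\[
\|\nabla f_R\|_p^p\le R^{d-p}\int_0^\infty|G'|^pV'\,dr,\qquad f_R\dn(k)\ge G\Big(\frac{k^{1/d}/\omega+2\ell}{R}\Big).
\]
Let $R\to\infty$ and use Fatou's lemma. We see that a larger constant in \eqref{eq:hardy} would give a larger constant in \eqref{eq:1d}, which is impossible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:talenti}]
Let $t_0:=f^\#(r+\beta)$. We may assume that $t_0>0$, and then $\varphi\neq0$. Define
\[
\zeta(t):=\Big(\sum_{k\le\#\{|f|>t\}}\varphi\dn(k)\Big)^{-1/p}\quad\text{for }0\le t<t_0,\qquad\zeta(t):=0\quad\text{for }t\ge t_0 .
\]
Let $\Psi$ and $\Phi$ be the odd Lipschitz functions with $\Psi'(t)=\zeta(|t|)$ and $\Phi'(t)=\zeta(|t|)^p$. By H\"older's inequality,
\[
|\Psi(t)-\Psi(t')|^p\le|t-t'|^{p-1}|\Phi(t)-\Phi(t')| .
\]
Testing the equation with $\Phi(f)$, we obtain
\[
\|\nabla\Psi(f)\|_p^p\le\sum_x\varphi(x)\Phi(f(x))\le\int_0^{t_0}\zeta(t)^p\sum_{|f(x)|>t}|\varphi(x)|\,dt\le t_0 .
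\]

Let $G$ be given by Theorem \ref{thm:radial} for the function $\Psi(f)$, whose profile is $\Psi(f^\#)$. Then $G(r)=\Psi(t_0)$ and $G(R)=0$. For $r\le\rho\le R$, define $t(\rho)\in[0,t_0]$ by $\Psi(t(\rho))=G(\rho)$. This is a non-increasing Lipschitz function, and $t(\rho)\ge f^\#(\rho+\beta)$. Therefore $\zeta(t(\rho))^{-p}\le M(\rho+\beta)$ whenever $t(\rho)<t_0$. Consequently,
\[
t_0=\int_r^R|t'(\rho)|\,d\rho\le\int_r^RM(\rho+\beta)^{1/p}|G'(\rho)|\,d\rho\le t_0^{1/p}\Big(\int_r^R\Big(\frac{M(\rho+\beta)}{V'(\rho)}\Big)^{q-1}d\rho\Big)^{1/q}.
\]
In the last step we used H\"older's inequality and $\int|G'|^pV'\le t_0$. Dividing by $t_0^{1/p}$ completes the proof.
\end{proof}

\section{Limitations of the Method}\label{sec:limit}

Our results do not settle the problem of \cite{gs,gupta} in its original form, which is to minimize $c_p(\eta)$ with no displacement. Theorem \ref{thm:opt} shows that the infimum is larger than one, but we do not know its value. The proof suggests that a minimizer has to compromise between the cube, which is best for indicator functions, and the $\ell^q$ ball, which is best for slowly varying functions.

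The lower bound in \eqref{eq:sandwich} says nothing about the largest $\delta^d$ values of $f$. This is harmless in a fixed dimension, as the proof of Corollary \ref{cor:hardy} shows. It does mean that we do not recover the growth of the Hardy constant as $d\to\infty$ proved in \cite{gupta}.

Finally, the factor $q$ in the displacement is used to absorb the last term of \eqref{eq:coarea}. We do not know whether the displacement can be bounded uniformly as $p\to1$, or whether it can be made to decrease with the dimension.

\end{document}
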